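\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem*{rem}{Remark}
\newcommand\rarrow[1][r]{\overset{#1}{\longrightarrow}}
\newcommand\B{\mathrm{B}}
\newcommand\E{\mathbb{E}}

\title{A short proof of the Fox--Luo--Wigderson bound\\ on blowup Ramsey numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that every $r$-edge-coloring of $G$ has a monochromatic copy of $H$. Fox, Luo, and Wigderson showed that blowing up $G$ by a factor of $a\cdot b^t$ forces a monochromatic $t$-blowup of $H$, where $b$ is any number above $r^{r^{|E(H)|-1}}$ and only $a$ depends on $G$. We give a short, self-contained proof with the same $b$. Its main step is a way of sampling vertices under which finding the blowup becomes a first-moment calculation.

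The same sampling also shows, with no regularity at all, that the base need not depend on $G$. For cliques on at least five vertices this gives a smaller base.
\end{abstract}

\section{Introduction}
For graphs $G$ and $H$, we write $G\rarrow H$ when a monochromatic $H$ appears however the edges of $G$ are colored with $r$ colors. The \emph{blowup} $G[n]$ has a set $V_v$ of $n$ vertices for each $v\in V(G)$, and its edges are all pairs between $V_u$ and $V_v$ with $uv\in E(G)$. A \emph{canonical} $H[t]$ in $G[n]$ is obtained by fixing a copy of $H$ in $G$ and taking $t$ vertices from $V_v$ for each vertex $v$ of that copy.

\begin{Def}[Souza \cite{Souza}]
If $G\rarrow H$, the \emph{blowup Ramsey number} $\B(G\rarrow H;t)$ is the least $n$ for which no $r$-edge-coloring of $G[n]$ avoids a monochromatic canonical $H[t]$.
\end{Def}

Souza bounded this number by $c^t$ with $c=c(G,H,r)$, and conjectured that $c$ could be chosen independently of $G$. Fox, Luo, and Wigderson moved the dependence on $G$ into a constant factor.

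\begin{thm}[Fox--Luo--Wigderson \cite{FLW}]\label{thm:main}
Let $r\geq2$, let $G\rarrow H$, and let $b>r^{r^{|E(H)|-1}}$. There is a constant $a=a(G,H,r,b)$ such that, for all $t\geq1$,
\[
\B(G\rarrow H;t)\leq a\cdot b^t.
\]
\end{thm}

In \cite{FLW} the base is written as $r^{(r+\gamma)^{|E(H)|-1}}$ for small $\gamma>0$. This is the same statement when $|E(H)|\geq2$, and edgeless $H$ are trivial. When $|E(H)|=1$ the formula reads $b=r$, although the argument in \cite{FLW} gives only $b>r$. We prove this endpoint separately, in Proposition~\ref{prop:edge}. Gir\~ao and Hancock \cite{GH} showed that $a$ must depend on $G$, already when $H$ is a triangle.

The original proof quotes the cylinder regularity lemma \cite{DLR,FL}. Most of the work then goes into a version, for regular cylinders, of Nikiforov's theorem \cite{N1,N2} that a positive density of copies of $H$ forces a logarithmic blowup of $H$. This is an induction in which every partial copy of $H$ must keep a large candidate set for every future vertex, and regularity is invoked at each step.

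Nikiforov's theorem has other proofs. R\"odl and Schacht \cite{RS} improved its constant. Later improvements by Gir\~ao, Hunter, and Wigderson \cite{GHW} (for triangle-free $H$) and by Fox, Wigderson, and Zhou \cite{FWZ} go beyond \cite{FLW} at small densities, but lose factors depending on $H$. Mubayi \cite{Mub} recently found a short proof by H\"older's inequality that extends to hypergraphs. For triangles of density $\eta$ it needs parts of size about $2^{3t/\eta}$. Combined with regularity, this gives the base $2^{24}$ in two colors, whereas Theorem~\ref{thm:main} gives $16$.

Our purpose is to prove Theorem~\ref{thm:main} briefly and from scratch. Like \cite{N1,FLW}, we grow many disjoint copies of $H$ together, one vertex of $H$ at a time. The difference is that we never check whether a partial copy can be completed. Each one is extended uniformly at random, and the choices are coupled so that \emph{those which happen to succeed form a blowup}. This embedding step has no regularity hypothesis and tracks no candidate sets. Regularity is needed for just one inequality, which we obtain by maximizing a potential function.

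For a different base, even that much regularity is unnecessary.

\begin{thm}\label{thm:noreg}
Let $r\geq 2$, let $G\rarrow H$, and put $k=|V(H)|$ and $s=4r^{k-1}t$. Then
\[
\B(G\rarrow H;t)\leq 2^{|V(G)|}r^{|E(G)|}\cdot ks^2\,2^{ks}.
\]
\end{thm}

Section~\ref{sec:tools} contains two lemmas, from which Section~\ref{sec:main} deduces Theorem~\ref{thm:main}. Nothing after that is needed for Theorem~\ref{thm:main}. Section~\ref{sec:noreg} proves Theorem~\ref{thm:noreg}, and the concluding remarks compare the bounds and treat the endpoint for a single edge.

\section{Tools from regularity and sampling}\label{sec:tools}
In an edge-colored graph, let $e_c(A,B)$ count the edges of color $c$ between disjoint sets $A$ and $B$, and let $d_c(A,B)=e_c(A,B)/(|A||B|)$. Our first lemma is a weak form of the lemma of Duke, Lefmann, and R\"odl \cite{DLR}. Its proof combines two standard devices: Szemer\'edi's mean square density, and maximizing a trade-off between density and size (see, e.g., \cite{KS,FWZ}).

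\begin{lem}\label{lem:reg}
Let $\varepsilon>0$. For every $r$-edge-coloring of $G[n]$, there are sets $W_v\subseteq V_v$ with $|W_v|\geq 4^{-|E(G)|/\varepsilon^2}n$ and an $r$-edge-coloring $\chi$ of $G$ with the following property. If $uv\in E(G)$ and $c=\chi(uv)$, then $d_c(W_u,W_v)\geq 1/r$ and
\begin{equation}\label{eq:reg}
e_c(A,B)\geq \tfrac1r|A||B|-\varepsilon|W_u||W_v|\qquad\text{for all }A\subseteq W_u,\ B\subseteq W_v.
\end{equation}
\end{lem}

\begin{proof}
Choose nonempty sets $W_i\subseteq V_i$ maximizing
\[
\Phi(W)=\sum_{ij\in E(G)}\sum_{c=1}^r d_c(W_i,W_j)^2+\varepsilon^2\sum_{i\in V(G)}\log_4|W_i|,
\]
and let $\chi(ij)$ be a densest color between $W_i$ and $W_j$. The double sum lies in $[0,|E(G)|]$, so comparison with the choice $W_i=V_i$ gives the bound on the sizes.

Fix $uv\in E(G)$, $c=\chi(uv)$, and nonempty $A\subseteq W_u$, $B\subseteq W_v$. Let $W_u'$ be $A$ or $W_u\setminus A$, with probability proportional to size. Choose $W_v'$ from $B$ and $W_v\setminus B$ in the same way, independently, and leave the other sets unchanged. Every density keeps its mean, so its square grows in expectation by its variance. Each of the two affected logarithms drops in expectation by at most $\log_42=1/2$, by concavity. By maximality, then, every density has variance at most $\varepsilon^2$. The outcome $(A,B)$ has probability $\mu=|A||B|/(|W_u||W_v|)$, so
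\[
\mu\,\bigl(d_c(A,B)-d_c(W_u,W_v)\bigr)^2\leq\varepsilon^2 .
\]
Since $\mu\leq1$, we get $\mu\, d_c(A,B)\geq\mu/r-\varepsilon$, which is \eqref{eq:reg}.
\end{proof}

The second lemma is the heart of the proof. Let $V(H)=[k]$, and let $W_1,\dots,W_k$ be disjoint vertex sets in a graph $\Gamma$. Call $x\in W_1\times\dots\times W_k$ a \emph{copy} if $x_ix_j\in E(\Gamma)$ for all $ij\in E(H)$. Call $(x_1,\dots,x_h)\in W_1\times\dots\times W_h$ \emph{$q$-extendable} if appending a uniformly random element of $W_{h+1}\times\dots\times W_k$ gives a copy with probability at least $q$.

\begin{lem}\label{lem:rows}
Let $0\leq h\leq k$, and suppose that $|W_j|\geq ks^22^s$ for all $j$. Let $(x_1^\ell,\dots,x_h^\ell)$, for $\ell\in[s]$, be vertex-disjoint $q$-extendable tuples such that $x_i^\ell x_j^{\ell'}\in E(\Gamma)$ for all $\ell,\ell'$ and all $ij\in E(H)$ with $i,j\leq h$. Then, for every positive integer $t\leq qs$, the graph $\Gamma$ contains an $H[t]$ whose $i$th part lies in $W_i$ for each $i$.
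\end{lem}

\begin{proof}
Regard the tuples as the rows of an array, to which we add columns $j=h+1,\dots,k$ in turn. At step $j$, define the \emph{type} of $w\in W_j$ to be
\[
\{\ell\in[s]: x_i^\ell w\in E(\Gamma)\text{ for all }i<j\text{ with }ij\in E(H)\}.
\]
The types split $W_j$ into at most $2^s$ classes. Pick one class $C$ with probability $|C|/|W_j|$, and then pick $x_j^1,\dots,x_j^s$ from $C$ uniformly and independently. We make three observations.

First, given the earlier columns, each $x_j^\ell$ is uniform on $W_j$. So each finished row is a copy with probability at least $q$.

Second, two given entries of column $j$ coincide with probability $\sum_C\frac{|C|}{|W_j|}\cdot\frac1{|C|}\leq 2^s/|W_j|$. So the expected number of coinciding pairs in the whole array is less than $1$.

Third, if row $\ell$ is a copy, then $\ell$ belongs to the type of $x_j^\ell$, which is also the type of every $x_j^{\ell'}$. So $x_i^\ell x_j^{\ell'}\in E(\Gamma)$ for all $\ell'$ and all $ij\in E(H)$ with $i<j$. (For $j\leq h$ this was assumed.)

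Keep the rows that are copies, and delete one row for each coinciding pair among them. More than $qs-1\geq t-1$ rows remain in expectation, so in some outcome at least $t$ remain. They are vertex-disjoint, and by the third observation any $t$ of them span an $H[t]$.
\end{proof}

\begin{rem}
The case $h=0$ is the partite form of Nikiforov's theorem. If the parts have size $N$ and an $\eta$-fraction of all tuples are copies, it gives $t=(\eta-o(1))\log_2N$. Taking conditionally independent copies of a vertex is familiar from Cauchy--Schwarz arguments. Mubayi \cite{Mub} also duplicates positions in lists of vertices and removes repetitions at the end, but he estimates the density of complete blowups, which we do not need to do.
\end{rem}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
We apply Lemma~\ref{lem:rows} with $h=2$, starting from a complete bipartite graph of extendable edges.

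\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $k=|V(H)|$ and $m=|E(H)|$. If $m=0$ then $\B(G\rarrow H;t)\leq t$, so assume $m\geq1$. Since $b>r^{r^{m-1}}$, we can fix $\alpha>0$ so small that
\[
p=\tfrac1r-2\alpha\qquad\text{and}\qquad q=r^{1-m}-\alpha
\]
are positive and satisfy $p^{-1/q}<b$. Put
\[
\varepsilon=\alpha^2/m,\qquad s=\lceil t/q\rceil,\qquad N=ks^2p^{-s}/\alpha,\qquad n=\bigl\lceil 4^{|E(G)|/\varepsilon^2}N\bigr\rceil .
\]
Then $n\leq a\cdot b^t$ for some $a$ that does not depend on $t$.

Given an $r$-edge-coloring of $G[n]$, take $\chi$ and the sets $W_v$ from Lemma~\ref{lem:reg}, so that $|W_v|\geq N$. As $G\rarrow H$, the coloring $\chi$ has a monochromatic $H$, say in red. Label its vertices by $[k]$ so that $\{1,2\}$ is an edge, and let $\Gamma$ be the red subgraph of $G[n]$.

\emph{Almost all pairs in $W_1\times W_2$ are $q$-extendable.} Let $x$ be uniform on $W_1\times\dots\times W_k$, and let $\beta$ be the probability that $(x_1,x_2)$ is not $q$-extendable. Starting from this event, impose the conditions ``$x_ux_v$ is red'' one at a time, for the $m-1$ edges $uv$ of $H$ other than $\{1,2\}$. When we reach $uv$, no earlier condition involves both $x_u$ and $x_v$. So, once the other coordinates are fixed, the earlier conditions say that $(x_u,x_v)$ lies in some product $A\times B$. By \eqref{eq:reg} and averaging, the new condition turns a probability $\rho$ into one that is at least $\rho/r-\varepsilon$. The final probability is therefore at least $r^{1-m}\beta-m\varepsilon$.

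Here we must take care over the edge $\{1,2\}$ itself, since a pair that is not red cannot be completed to a copy. The claim is needed, and is meant, only for red pairs. Accordingly, we take the starting event to be ``$x_1x_2$ is red and not $q$-extendable'', and $\beta$ to be its probability. This event also depends only on $(x_1,x_2)$, so the bound above applies to it. The final event then says that $x$ is a copy whose first pair is not $q$-extendable, and this has probability at most $q\beta$. Thus
\[
q\beta\geq r^{1-m}\beta-m\varepsilon,\qquad\text{that is,}\qquad\beta\leq\alpha .
\]
Hence the $q$-extendable red edges form a graph $F$ of density at least $1/r-\alpha$ between $W_1$ and $W_2$.

\emph{The graph $F$ contains $K_{s,s}$.} This is the count of K\H{o}v\'ari, S\'os, and Tur\'an \cite{KST}. Let $S$ be a uniformly random $s$-subset of $W_1$. Since $s\leq\alpha|W_1|$, a vertex of $W_2$ with $d|W_1|$ neighbors in $F$ is adjacent to all of $S$ with probability at least $\max(d-\alpha,0)^s$. By convexity, the expected number of common neighbors of $S$ is at least $p^s|W_2|\geq s$, as required.

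A perfect matching of this $K_{s,s}$ gives $s$ tuples as in Lemma~\ref{lem:rows}, with $h=2$. We have $N\geq ks^22^s$ because $p\leq1/2$, and $t\leq qs$. So $\Gamma$ contains a canonical $H[t]$.
\end{proof}

\section{A proof without regularity}\label{sec:noreg}
A \emph{transversal} of $G[n]$ is a choice of one vertex from each $V_v$. When $G[n]$ is edge-colored, each transversal induces an edge-coloring of $G$. In place of Lemma~\ref{lem:reg}, we now simply take the most common of these colorings.

\begin{proof}[Proof of Theorem \ref{thm:noreg}]
Let $n$ be the claimed bound, and fix an $r$-edge-coloring of $G[n]$. Let $\chi$ be a most likely coloring of $G$ induced by a uniformly random transversal, and let $D\geq r^{-|E(G)|}$ be its probability. Label the vertices of a monochromatic $H$ in $\chi$ by $[k]$. Call an edge between $V_u$ and $V_v$ \emph{correct} if it has color $\chi(uv)$.

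Pick $x_v\in V_v$ uniformly and independently for all $v\notin[k]$. Then, for $j=1,\dots,k$, classify the vertices of $V_j$ by the set of previously picked vertices to which they send correct edges. There are at most $2^{|V(G)|+ks}$ classes. Pick a class with probability proportional to its size, and pick $x_j^1,\dots,x_j^s$ from it uniformly and independently. As in Lemma~\ref{lem:rows}, for any fixed $\ell_1,\dots,\ell_k$, the vertices $x_1^{\ell_1},\dots,x_k^{\ell_k}$ together with the $x_v$ form a uniformly random transversal. Also, some vertex is picked twice with probability at most $k\binom s2 2^{|V(G)|+ks}/n<D/2$.

Consider only edges between picked vertices. Let $Z_0$ be the indicator that all edges meeting $\{x_v:v\notin[k]\}$ are correct. For $i\in[k]$, let $Z_i$ be the fraction of $\ell\in[s]$ for which all edges from $x_i^\ell$ to $V_{i+1}\cup\dots\cup V_k$ are correct. Whether an edge from $x_j^\ell$ to a vertex of an earlier step is correct does not depend on $\ell$. Averaging over $\ell_1,\dots,\ell_k$ therefore gives
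\[
\E\prod_{j=0}^kZ_j=D\qquad\text{and}\qquad \E\prod_{\substack{0\leq j\leq k\\ j\neq i}}Z_j\leq r^{k-i}D\quad(i\in[k]).
\]
Indeed, the second expectation is the probability that a random transversal agrees with $\chi$ outside a fixed set of at most $k-i$ edges, and no coloring is more likely than $\chi$.

It follows that the outcomes with $Z_i<t/s$ for some $i\in[k]$ contribute at most $\frac ts\sum_{i=1}^k r^{k-i}D\leq D/2$ to the first expectation. Those with a repeated vertex contribute less than $D/2$. So in some outcome the picked vertices are distinct and $Z_i\geq t/s$ for all $i\in[k]$. For each $i$, take $t$ vertices counted by $Z_i$. All edges among these vertices are correct, so they contain a monochromatic canonical $H[t]$.
\end{proof}

\section{Concluding remarks}
Theorem~\ref{thm:noreg} allows every base above $2^{4kr^{k-1}}$. This improves on Theorem~\ref{thm:main} whenever $r^{|E(H)|-k}>4k$, and in particular for $H=K_k$ with $k\geq5$. For small or sparse graphs, such as the triangle in two colors, Theorem~\ref{thm:main} can be stronger.

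It remains to discuss the endpoint $b=r$ when $H$ has one edge. It follows by applying the next proposition, with $p=1/r$, to the densest color over the edge of any copy of $H$ in $G$. The proposition is due to Mubayi \cite{MubBip} for $p=1/2$ and to Person \cite{Person} in general. We include a proof so that no case rests on a citation. It iterates the idea, used by Conlon \cite{Conlon}, of choosing most of one side and then exchanging the roles of the sides.

\begin{prop}\label{prop:edge}
There is an absolute constant $C$ such that, for $0<p\leq1/2$, every bipartite graph with density at least $p$ and both parts of size at least $Cp^{-t}$ contains $K_{t,t}$.
\end{prop}

\begin{proof}
For $s\geq t\geq1$, say that $\Lambda\geq1$ \emph{suffices for $(s,t)$} if the following holds for all $p\leq1/2$. Whenever a bipartite graph $(X,Y)$ has density at least $p$ and $|X|p^t,|Y|p^s\geq\Lambda$, some $s$ vertices of $X$ have $t$ common neighbors. The count in Section~\ref{sec:main} shows that $2s^2$ suffices, since then $|Y|(p-s/|X|)^s\geq2s^2(1-\frac1{2s})^s\geq t$.

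Let $t\geq32$ and $t\leq s\leq t^2$, and put $t'=\lceil\sqrt t\rceil$ and $\theta=\sqrt{t/s}$. We claim that if $\Lambda'$ suffices for $(t,t')$, then $\Lambda=e^{K\theta}\Lambda'$ suffices for $(s,t)$, where $K$ is an absolute constant. Given $(X,Y)$ and $p$, set
\[
\delta_y=\frac{\max(\deg y-s,0)}{|X|},\qquad p_1=(1-s^{-2})p,\qquad p_2=(1-\theta/t)p_1,\qquad u=s-t'\geq \frac s2.
\]
Since $s^3\leq t^6\leq2^{t-1}$, we have $s/|X|\leq p/s^2$, so the average of $\delta_y$ over $Y$ is at least $p_1$. For a random $u$-set $U\subseteq X$, let $Y'$ be the set of its common neighbors $y$ with $\delta_y\geq p_2$. By convexity,
\[
\E|Y'|\geq\sum_{y:\,\delta_y\geq p_2}\delta_y^u\geq|Y|(p_1^u-p_2^u)\geq|Y|p_1^u\bigl(1-e^{-1/(2\theta)}\bigr).
\]
Fix $U$ with $|Y'|$ at least this large, and let $X'=X\setminus U$. The pair $(Y',X')$ has density at least $p_2$, and both $|Y'|p_2^{t'}$ and $|X'|p_2^t$ are at least
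\[
\Lambda(1-s^{-2})^{s+1}(1-\theta/t)^t\bigl(1-e^{-1/(2\theta)}\bigr)\geq\Lambda e^{-K\theta}=\Lambda'
\]
for a suitable $K$, because $1/s\leq\theta\leq1$. So some $t$ vertices of $Y'$ have $t'$ common neighbors in $X'$. Adding $U$ to these neighbors proves the claim.

Now let $t_0=t$ and $t_{i+1}=\lceil\sqrt{t_i}\rceil$. Apply the claim along $(t_0,t_0),(t_0,t_1),(t_1,t_2),\dots$, stopping at the first pair whose second entry is below $32$. For that pair, $2\cdot32^4$ suffices. The first value of $\theta$ is $1$, and the later ones are at most $2t_i^{-1/4}$. As $t_{i+1}\leq t_i/2$ throughout, their sum is bounded by an absolute constant.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Conlon} D. Conlon, A new upper bound for the bipartite Ramsey problem, \emph{J. Graph Theory} 58 (2008), 351--356.
\bibitem{DLR} R. A. Duke, H. Lefmann, and V. R\"odl, A fast approximation algorithm for computing the frequencies of subgraphs in a given graph, \emph{SIAM J. Comput.} 24 (1995), 598--620.
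\bibitem{FL} J. Fox and R. Li, On edge-ordered Ramsey numbers, \emph{Random Structures Algorithms} 57 (2020), 1174--1204.
\bibitem{FLW} J. Fox, S. Luo, and Y. Wigderson, Extremal and Ramsey results on graph blowups, \emph{J. Comb.} 12 (2021), 1--15.
\bibitem{FWZ} J. Fox, Y. Wigderson, and Y. Zhou, Finding blowups one vertex at a time, arXiv:2605.23301.
\bibitem{GH} A. Gir\~ao and R. Hancock, Two Ramsey problems in blowups of graphs, arXiv:2205.12826.
\bibitem{GHW} A. Gir\~ao, Z. Hunter, and Y. Wigderson, Blowups of triangle-free graphs, \emph{Adv. Comb.} (2025), Paper No.~10.
\bibitem{KS} J. Koml\'os and M. Simonovits, Szemer\'edi's regularity lemma and its applications in graph theory, in \emph{Combinatorics, Paul Erd\H{o}s is Eighty}, Vol.~2, 1996, 295--352.
\bibitem{KST} T. K\H{o}v\'ari, V. T. S\'os, and P. Tur\'an, On a problem of K. Zarankiewicz, \emph{Colloq. Math.} 3 (1954), 50--57.
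\bibitem{MubBip} D. Mubayi, Sharper Zarankiewicz and diagonal bipartite Ramsey bounds, arXiv:2609.32937.
\bibitem{Mub} D. Mubayi, Large blow-ups of uniform hypergraphs, arXiv:2611.33108.
\bibitem{N1} V. Nikiforov, Graphs with many $r$-cliques have large complete $r$-partite subgraphs, \emph{Bull. Lond. Math. Soc.} 40 (2008), 23--25.
\bibitem{N2} V. Nikiforov, Graphs with many copies of a given subgraph, \emph{Electron. J. Combin.} 15 (2008), Note~6.
\bibitem{Person} Y. Person, Another proof that the two color bipartite Ramsey number is $O(2^t)$, arXiv:2609.40288.
\bibitem{RS} V. R\"odl and M. Schacht, Complete partite subgraphs in dense hypergraphs, \emph{Random Structures Algorithms} 41 (2012), 557--573.
\bibitem{Souza} V. Souza, Blowup Ramsey numbers, arXiv:1910.13912.
\end{thebibliography}

\end{document}
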